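\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheoremstyle{para}{6pt}{6pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
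\numberwithin{equation}{thm}

\begin{document}

\title[The product formula via discrete valuation rings]
{Discrete valuation rings and the product formula for the Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng\^o's product formula compares a Hitchin fiber with a product of affine Springer
fibers. Bouthier and \v{C}esnavi\v{c}ius proved it over the generically regular
semisimple locus by analyzing torsors over $R\ls{t}$ for seminormal rings $R$. We give
a short proof that needs such torsors only when $R$ is a field or a discrete valuation
ring, so that $R\ls{t}$ is factorial. The comparison morphism turns out to be
quasi-compact for formal reasons, the valuative criterion then shows that it is finite,
and the statement about seminormal rings follows. In particular, finiteness holds with
no anisotropy assumption.
\end{abstract}

\maketitle
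\tableofcontents

\section{Introduction}

\begin{pp}[The product formula]
Let $X$ be a smooth, proper, connected curve over an algebraically closed field $k$, let
$G$ be a quasi-split reductive $X$-group whose Weyl group has order invertible in $k$,
and let $a$ be a point of the Hitchin base that is regular semisimple over a dense open
$U\subset X$. One obtains points of the Hitchin fiber $\cM_a$ by modifying the Kostant
section at the points $v\notin U$ and then twisting by a torsor under the regular
centralizer. The modifications are parametrized by affine Springer fibers $\cM_{a,v}$
and the twists by a Picard stack $\cP_a$, and the outcome is a morphism
\[
\textstyle \Phi\colon \prod_{v\notin U}\cM_{a,v}^{\red}
\times^{\prod_{v\notin U}\cP_{a,v}^{\red}}\cP_a\longrightarrow \cM_a
\]
whose definition we recall in \S\ref{pp:morphism}. The product formula asserts that
$\Phi$ is a universal homeomorphism.

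Its prototype is Laumon's comparison of affine Springer fibers for $\mathrm{GL}_n$ with
compactified Jacobians \cite{Lau06}. Ng\^o proved the formula for anisotropic $a$ in
\cite[Th\'eor\`eme 4.6]{Ngo06} and \cite[Proposition 4.15.1]{Ngo10}, and Bouthier and
\v{C}esnavi\v{c}ius settled the general case in \cite[Theorem 4.3.8]{BC22}. Their
theorem also says that $\Phi$ is an equivalence on points valued in seminormal, strictly
Henselian, local rings, and that it is finite and representable by schemes when $a$ is
anisotropic and $k=\overline{\mathbb F}_p$. Our goal is a short proof of all these
assertions. Theorem \ref{thm:main} gives them in a stronger form: $\Phi$ is an
equivalence on points valued in any seminormal ring, and it is finite and representable
by schemes for all $a$ and $k$ as above.
\end{pp}

\begin{pp}[Torsors over $R\ls{t}$ in earlier work]\label{pp:earlier}
Lifting an $R$-point of $\cM_a$ along $\Phi$ comes down to trivializing torsors under
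tamely ramified tori over $R\ls{t}$. Ng\^o only needed the classical case in which $R$
is an algebraically closed field. The case of a seminormal, strictly Henselian, local
$R$ is \cite[Theorem 3.2.4]{BC22} and takes two steps. The first, which follows Gabber,
deduces $\Pic(R\ls{t})=0$ from an algebraization theorem for torsors over $R\ls{t}$, a
Henselian form of Weierstrass preparation, and the Traverso--Swan theorem on Picard
groups of polynomial rings \cite[\S2.1, \S3.1]{BC22}. The second passes from
$\mathbb G_m$ to tame tori by means of algebraization for \'etale cohomology, the
relative Abhyankar lemma, and relative cohomological purity \cite[\S3.2]{BC22}.
Finiteness in the anisotropic case is a separate argument that builds on Ng\^o's theorem.

Bouthier and \v{C}esnavi\v{c}ius point out in \cite[\S1.2]{BC22} that valuative criteria
single out fields and discrete valuation rings. They use a larger class of rings so as
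not to have to prove that $\Phi$ is quasi-compact.
\end{pp}

\begin{pp}[Finiteness before seminormality]
Our starting point is that quasi-compactness is automatic: by Chevalley's theorem, it
holds for every bijective morphism that is locally of finite type and has a Noetherian
target. The valuative criterion therefore applies, and it shows that $\Phi$ is a finite
universal homeomorphism with trivial residue field extensions (see Proposition
\ref{prop:criterion}). Points valued in seminormal rings lift uniquely along any such
morphism, so we never have to study $R\ls{t}$ for a singular $R$.

For regular $R$, the ring $R\ls{t}$ is factorial, which replaces the first step above.
The second is replaced by Hensel's lemma: if $R$ is also strictly Henselian and $d$ is
invertible in $k$, then $R\ls{t}^\times/k\ls{t}^\times$ is uniquely $d$-divisible, and
this reduces the vanishing for tame tori to the case $R=k$ (see Proposition
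\ref{prop:tori}). That case is the only input listed in \S\ref{pp:earlier} that we use.
We bypass the results of \cite{BC22} about $R\ls{t}$ for general $R$ and do not reprove
them. The translation of the lifting problem into one about extending torsors is due to
Ng\^o and to Bouthier--\v{C}esnavi\v{c}ius; Lemma \ref{lem:fibers} proves it in the form
that we need.
\end{pp}

\begin{pp}[Notation and conventions]\label{pp:conv}
Rings are commutative and unital. Algebraic spaces and stacks are those of \cite{SP}, so
they are not assumed to be quasi-separated. Torsors and quotients are taken in the fppf
topology. As in \cite[\S1.5]{BC22}, a ring $R$ is \emph{seminormal} if each universal
homeomorphism of schemes $Z\to\Spec R$ with trivial residue field extensions admits
exactly one section; see \cite[Tag 0EUS]{SP} for the agreement with Swan's definition.
\end{pp}

\section{A criterion for finite universal homeomorphisms}

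The goal of this section is Proposition \ref{prop:criterion}, which recognizes a finite
universal homeomorphism from its functor of points with no quasi-compactness or
separatedness assumption. It takes the place of \cite[Lemma 4.3.7]{BC22}, where the test
rings are all the normal, strictly Henselian, local ones. For related links between
seminormality and valuation rings, see \cite{HK18}. We begin with an instance of the
standard compactness of the constructible topology.

\begin{lem}\label{lem:qc}
If $f\colon Z\to Y$ is a bijective morphism of schemes that is locally of finite type
and $Y$ is Noetherian, then $Z$ is quasi-compact.
\end{lem}

\begin{proof}
The images $f(V)$ of the affine opens $V\subset Z$ cover $Y$ and, by Chevalley's theorem
\cite[Th\'eor\`eme 1.8.4]{EGAIV}, are constructible. Given a nonempty closed
$C\subset Y$, some $f(V)$ contains a generic point of $C$, and hence contains a nonempty
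open of $C$. By Noetherian induction, finitely many $f(V)$ cover $Y$. Since $f$ is
injective, the corresponding $V$ cover $Z$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $Y$ be a Noetherian scheme and let $f\colon Z\to Y$ be a locally of finite type
morphism from an algebraic space. Suppose that the map $Z(R)\to Y(R)$ is
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{inj} injective for every reduced ring $R$, and
\item\label{surj} surjective whenever $R$ is a separably closed field or a strictly
Henselian discrete valuation ring.
\end{enumerate}
Then $Z$ is a scheme and $f$ is a finite universal homeomorphism with trivial residue
field extensions.
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{eq:dvr}
Z(R)\isomto Y(R)\quad\text{whenever $R$ is a field or a discrete valuation ring.}
\end{equation}
By \ref{surj}, an $R$-point of $Y$ lifts to $Z$ over a strict Henselization of $R$.
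Since $f$ is locally of finite presentation, it already lifts over some faithfully flat,
\'etale $R$-algebra $R'$. By \ref{inj}, the two pullbacks of this lift to the reduced
ring $R'\otimes_R R'$ agree, so the lift descends to $R$. It is unique by \ref{inj}.

Next, we show that $Z$ is a separated $Y$-scheme. The diagonal
$\Delta\colon Z\to Z\times_Y Z$ is a monomorphism that is representable by schemes and
locally of finite type. By \ref{inj} applied to affine \'etale charts, the two
projections to $Z$ agree on $(Z\times_Y Z)_{\red}$. Over $(Z\times_Y Z)_{\red}$, the
monomorphism $\Delta$ thus has a section, and so is an isomorphism. Consequently,
$\Delta$ is a universal homeomorphism. In particular, it is a proper monomorphism, that
is, a closed immersion \cite[Corollaire 18.12.6]{EGAIV}, and it is surjective. This
means that $f$ is separated and universally injective. It is then also locally
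quasi-finite, and an algebraic space that is separated and locally quasi-finite over a
scheme is itself a scheme \cite[Tag 03XX]{SP}.

By \eqref{eq:dvr} applied to the residue fields of $Y$, the injective map $f$ is
bijective and its residue field extensions are trivial. By Lemma \ref{lem:qc}, it is of
finite type. For a discrete valuation ring $R$ with fraction field $K$, the claim
\eqref{eq:dvr} gives
\[
Z(R)\isomto Z(K)\times_{Y(K)}Y(R),
\]
so $f$ is proper by the Noetherian valuative criterion \cite[Th\'eor\`eme 7.3.8]{EGAII}.
Being proper and quasi-finite, $f$ is finite. Being also surjective and universally
injective, it is a universal homeomorphism.
\end{proof}

\section{Torsors under tame tori over $R\ls{t}$ for regular $R$}

To check condition \ref{surj} for the product formula morphism, we need the special case
of \cite[Theorem 3.2.4]{BC22} in which $R$ is regular and the torus is defined over
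$k\ls{t}$. We deduce it directly from the case $R=k$.

\begin{pp}[Tori over $k\ls{t}$]\label{pp:field}
Let $k$ be an algebraically closed field. Every finite extension of $k\ls{t}$ has a
trivial Brauer group, and it is a classical consequence of this that
\begin{equation}\label{eq:field}
H^1(k\ls{t},T)=0\quad\text{for every $k\ls{t}$-torus $T$,}
\end{equation}
see \cite[Chapter X, \S7, Proposition 11 and what follows]{Ser79}.
\end{pp}

\begin{prop}\label{prop:tori}
Let $k$ be an algebraically closed field, let $d\ge1$ be invertible in $k$, and let $T$
be a $k\ls{t}$-torus that splits over $k\ls{s}$, where $s^d=t$. For every regular,
strictly Henselian, local $k$-algebra $R$,
\[
H^1(R\ls{t},T)=0.
\]
\end{prop}

\begin{proof}
The ring $R\ls{s}=R\ls{t}\otimes_{k\ls{t}}k\ls{s}$ is Galois over $R\ls{t}$ with group
$\Gamma:=\mu_d(k)$. It is a localization of the regular local ring $R\ps{s}$, so it is
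factorial and its Picard group vanishes. Every $T$-torsor over $R\ls{t}$ therefore
becomes trivial over $R\ls{s}$. If $\Lambda$ denotes the cocharacter lattice of
$T_{k\ls{s}}$, then Galois descent gives
\begin{equation}\label{eq:galois}
H^1(R\ls{t},T)\cong H^1(\Gamma,\Lambda\otimes_{\mathbb Z}R\ls{s}^\times).
\end{equation}
Since $R$ is a domain, $R\ls{s}^\times=s^{\mathbb Z}\times R\ps{s}^\times$, and hence
\[
V:=R\ls{s}^\times/k\ls{s}^\times\cong R\ps{s}^\times/k\ps{s}^\times .
\]
Both $R\ps{s}$ and $k\ps{s}$ are strictly Henselian local domains containing $k$, so on
the units of either ring the $d$-th power map is surjective with kernel $\mu_d(k)$. By
the snake lemma, $d$ acts bijectively on $V$, and so also on
$H^1(\Gamma,\Lambda\otimes_{\mathbb Z} V)$. The latter group is killed by $d=\#\Gamma$,
so it vanishes. As $\Lambda$ is $\mathbb Z$-free, the long exact cohomology sequence now
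shows that the map
\[
H^1(\Gamma,\Lambda\otimes_{\mathbb Z}k\ls{s}^\times)\longrightarrow
H^1(\Gamma,\Lambda\otimes_{\mathbb Z}R\ls{s}^\times)
\]
is surjective. Its source vanishes by \eqref{eq:field} and the case $R=k$ of
\eqref{eq:galois}.
\end{proof}

\section{The product formula over the generically regular semisimple locus}

In \S\S\ref{pp:hitchin}--\ref{pp:morphism}, we recall the constructions from
\cite{Ngo10} that enter the statement of the product formula; they are the ones used in
\cite[\S4.3]{BC22}. We then verify the assumptions of Proposition \ref{prop:criterion}
in Lemmas \ref{lem:extend} and \ref{lem:fibers} and conclude in Theorem \ref{thm:main}.

\begin{pp}[The Hitchin fiber]\label{pp:hitchin}
Let $k$ be an algebraically closed field, let $X$ be a smooth, proper, connected
$k$-curve, let $\sL$ be a line bundle on $X$, and let $G$ be a quasi-split reductive
$X$-group with its maximal torus $T$ and Weyl group scheme $W$. We assume that $\#W$ is
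invertible in $k$.\footnote{In \cite[Theorem 4.3.8]{BC22}, these data are given over a
scheme $S$ and $k$ is an algebraically closed $S$-field. That statement only involves
their base changes to $k$, so taking $S=\Spec k$ loses no generality.}
We write $\fg$ and $\ft$ for the Lie algebras of $G$ and $T$ \emph{twisted by}
$\sL^{\otimes2}$, and we set $\fc:=\ft/W$. The map $\ft\to\fc$ is a $W$-torsor over the
regular semisimple locus $\fc^{\rs}$, and we have the Chevalley morphism $[\fg/G]\to\fc$.

We fix a section $a\colon X\to\fc$ and a dense open $U\subset X$ with
$a(U)\subset\fc^{\rs}$. Such a $U$ exists precisely when $a$ lies in the generically
regular semisimple locus $\cA^{\heartsuit}$ of the Hitchin base. The $X$-stack
\[
\cH:=[\fg/G]\times_{\fc,\,a}X
\]
parametrizes $G$-torsors equipped with a Higgs field whose image in $\fc$ is $a$. The
\emph{Hitchin fiber} $\cM_a$ sends a $k$-algebra $R$ to the groupoid $\cH(X_R)$. It is
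an algebraic stack that is locally of finite type over $k$, see \cite[\S4.2]{Ngo10}.
\end{pp}

\begin{pp}[The regular centralizer]\label{pp:J}
Let $J$ be the pullback along $a$ of the regular centralizer, and let $\epsilon\in\cH(X)$
be the object given by the Kostant section. We will use the following facts, for which
see \cite[Lemme 2.1.1, Proposition 2.2.1, Proposition 2.4.2]{Ngo10}.
\begin{enumerate}[label={\upshape(J\arabic*)}]
\item\label{J1} The $X$-group $J$ is smooth, affine, and commutative, and it acts on the
objects of $\cH$, compatibly with pullbacks and isomorphisms. Thus, the Picard stack of
$J$-torsors acts on $\cH$ by twisting, which we denote by $(p,h)\mapsto p\cdot h$.
\item\label{J2} Over $U$, the stack $\cH$ is a gerbe bound by $J$. In other words, for
every $U$-scheme $U'$, the functor $p\mapsto p\cdot\epsilon$ is an equivalence from the
groupoid of $J$-torsors over $U'$ to $\cH(U')$.
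\item\label{J3} The group $J_U$ is a torus that becomes isomorphic to $T$ over the
$W$-torsor $U\times_{a,\,\fc}\ft\to U$.
\end{enumerate}
The Picard stack $\cP_a$ sends $R$ to the groupoid of $J$-torsors over $X_R$. It is
algebraic and locally of finite type over $k$, and it acts on $\cM_a$ by \ref{J1}, see
\cite[\S4.3]{Ngo10}.
\end{pp}

\begin{pp}[The affine Springer fibers]\label{pp:springer}
For each $v\in X\setminus U$, we choose a uniformizer $t_v$. The \emph{affine Springer
fiber} $\cM_{a,v}$ sends $R$ to the set of isomorphism classes of objects of
$\cH(R\ps{t_v})$ equipped with an isomorphism to $\epsilon$ over $R\ls{t_v}$. It is
acted on by the group $\cP_{a,v}$ of $J$-torsors over $R\ps{t_v}$ trivialized over
$R\ls{t_v}$. Both are ind-schemes whose reductions $\cM_{a,v}^{\red}$ and
$\cP_{a,v}^{\red}$ are $k$-schemes locally of finite type, see \cite[\S2]{KL88} and
\cite[Proposition 3.2.1, Lemme 3.3.1]{Ngo10}. We set
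\[
\textstyle M:=\prod_{v\notin U}\cM_{a,v},\qquad P:=\prod_{v\notin U}\cP_{a,v},\qquad
M^{\red}:=\prod_{v\notin U}\cM^{\red}_{a,v},\qquad
P^{\red}:=\prod_{v\notin U}\cP^{\red}_{a,v}.
\]
Then $P^{\red}$ is a smooth $k$-group that acts on $M^{\red}$, and the subfunctors
$M^{\red}\subset M$ and $P^{\red}\subset P$ satisfy
\begin{equation}\label{eq:red}
M^{\red}(R)=M(R)\quad\text{and}\quad P^{\red}(R)=P(R)
\quad\text{for every reduced $k$-algebra $R$.}
\end{equation}
\end{pp}

\begin{pp}[The product formula morphism]\label{pp:morphism}
By Beauville--Laszlo glueing \cite{BL95}, a $J$-torsor over $X_R$ amounts to $J$-torsors
over $U_R$ and over the $R\ps{t_v}$, together with isomorphisms between their pullbacks
to the $R\ls{t_v}$. The same holds for $G$-torsors and their Higgs fields, and so for
objects of $\cH$. We may therefore identify
\begin{align*}
M(R)&=\{(h,\iota)\mid h\in\cM_a(R),\ \iota\colon h|_{U_R}\isomto\epsilon|_{U_R}\}/\!\simeq,\\
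P(R)&=\{(q,\tau)\mid q\in\cP_a(R),\ \tau\colon q|_{U_R}\isomto J_{U_R}\}/\!\simeq.
\end{align*}
These pairs have no nontrivial automorphisms because $U_R$ is schematically dense in
$X_R$ and $G$ and $J$ are separated. The group $P$ acts on $M\times\cP_a$: the pair
$(q,\tau)$ twists the first coordinate by $(q,\tau)^{-1}$ and the second one by $q$. The
morphism
\[
M\times\cP_a\to\cM_a\quad\text{given by}\quad((h,\iota),p)\mapsto p\cdot h
\]
is invariant under this action, so it induces the \emph{product formula morphism}
\begin{equation}\label{eq:Phi}
\Phi\colon M^{\red}\times^{P^{\red}}\cP_a:=[(M^{\red}\times\cP_a)/P^{\red}]
\longrightarrow\cM_a .
\end{equation}
Its source is the stackification of the quotient formed on groupoids of points.
\end{pp}

\begin{lem}\label{lem:extend}
For a regular, strictly Henselian, local $k$-algebra $R$, every $J$-torsor over $U_R$
extends to a $J$-torsor over $X_R$.
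\end{lem}

\begin{proof}
Let $v\in X\setminus U$. Over the strictly Henselian ring $k\ps{t_v}$, the torus $T$ is
split and $W$ is constant. Thus, by \ref{J3}, the torus $J_{k\ls{t_v}}$ splits over a
Galois extension of $k\ls{t_v}$ whose degree $d$ divides $\#W$. Since $k$ is
algebraically closed and $d$ is invertible in $k$, this extension is $k\ls{t_v^{1/d}}$.
By Proposition \ref{prop:tori}, our torsor is trivial over each $R\ls{t_v}$, so it glues
with the trivial torsors over the $R\ps{t_v}$.
\end{proof}

The next lemma relates lifts along $\Phi$ to extensions of torsors. Its uniqueness
aspect is a form of the full faithfulness observed in \cite[\S4.3.6]{BC22}.

\begin{lem}\label{lem:fibers}
Let $Y$ be an affine $k$-scheme of finite type, let $m\in\cM_a(Y)$, and use
{\upshape\ref{J2}} to write $m|_{U_Y}\cong Q\cdot\epsilon$ for a $J$-torsor $Q$ over
$U_Y$. The base change $Z\to Y$ of $\Phi$ along $m$ is a locally of finite type morphism
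of algebraic spaces. For a reduced ring $R$, a map $\Spec R\to Y$ has at most one lift to
$Z$, and it has a lift if $Q|_{U_R}$ extends to a $J$-torsor over $X_R$.
\end{lem}

\begin{proof}
Throughout the proof, $R$-points are taken over $Y$. Consider the fiber product
\[
E:=(M\times\cP_a)\times_{\cM_a,\,m}Y .
\]
An $R$-point of $E$ consists of $(h,\iota)\in M(R)$, a torsor $p\in\cP_a(R)$, and an
isomorphism $\alpha\colon p\cdot h\isomto m_R$. Twisting by $p$ is an autoequivalence of
$\cM_a(R)$, so for a given $p$ the pair $(h,\alpha)$ exists and is unique up to a unique
isomorphism, namely, $h=p^{-1}\cdot m_R$. The remaining datum $\iota$ is then an
isomorphism $(p^{-1}Q)\cdot\epsilon\isomto\epsilon$ over $U_R$. By \ref{J2}, this amounts
to an isomorphism between $p$ and $Q$ over $U_R$. Thus, $E$ parametrizes the extensions
of $Q$:
\[
E(R)\cong\{(p,\beta)\mid p\in\cP_a(R),\ \beta\colon p|_{U_R}\isomto Q|_{U_R}\}.
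\]
As in \S\ref{pp:morphism}, such pairs have no nontrivial automorphisms, so $E$ is
set-valued. In these terms, $(q,\tau)\in P(R)$ acts by $(p,\beta)\mapsto(qp,\tau\beta)$.
It follows that
\begin{equation}\label{eq:transitive}
\text{$P(R)$ acts simply transitively on $E(R)$ whenever $E(R)\neq\emptyset$.}
\end{equation}
Indeed, the unique element that carries $(p,\beta)$ to $(p',\beta')$ is the torsor
$p'p^{-1}$, trivialized over $U_R$ by means of $\beta'$ and $\beta$.

Now consider the subfunctor
\[
F:=(M^{\red}\times\cP_a)\times_{\cM_a,\,m}Y\subset E .
\]
It is a fiber product of algebraic stacks that are locally of finite type over $k$ and
it is set-valued, so it is an algebraic space that is locally of finite type over $Y$.
Quotients of groupoids commute with base change along invariant maps, and stackification
commutes with fiber products, so $Z\cong[F/P^{\red}]$. By \eqref{eq:transitive}, the
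smooth group $P^{\red}$ acts freely on $F$. Hence $Z$ is an algebraic space and $F\to Z$
is a $P^{\red}$-torsor \cite[Tag 06PH]{SP}. In particular, $F\to Z$ is a smooth
surjection, so $Z$ is locally of finite type over $Y$.

Finally, let $R$ be reduced. Any two $R$-points of $Z$ lift to $F$ over some faithfully
flat, \'etale $R$-algebra $R'$, which is again reduced. By \eqref{eq:transitive} and
\eqref{eq:red}, the lifts differ by an element of $P(R')=P^{\red}(R')$, so the two points
of $Z$ agree. If $Q|_{U_R}$ extends to $X_R$, then $E(R)\ne\emptyset$. Since $F(R)=E(R)$
by \eqref{eq:red}, in this case also $Z(R)\neq\emptyset$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a smooth, proper, connected curve over an algebraically closed field $k$, let
$\sL$ be a line bundle on $X$, and let $G$ be a quasi-split reductive $X$-group whose
Weyl group has order invertible in $k$. For every $a\in\cA^{\heartsuit}(k)$ and every
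dense open $U\subset a^{-1}(\fc^{\rs})$, the morphism
\[
\textstyle \Phi\colon \prod_{v\notin U}\cM_{a,v}^{\red}
\times^{\prod_{v\notin U}\cP_{a,v}^{\red}}\cP_a\longrightarrow \cM_a
\]
defined in \eqref{eq:Phi} has the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{main-a} It is representable by schemes, finite, and a universal
homeomorphism. In particular, its source is an algebraic stack that is locally of finite
type over $k$.
\item\label{main-b} It is an equivalence on $R$-points for every seminormal
$k$-algebra $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be any $k$-algebra and let $m\in\cM_a(R)$. Since $\cM_a$ is locally of finite
type over $k$, the point $m$ factors through a map $Y\to\cM_a$ with $Y$ an affine
$k$-scheme of finite type. Let $Z\to Y$ be the base change of $\Phi$. It satisfies
condition \ref{inj} of Proposition \ref{prop:criterion} by Lemma \ref{lem:fibers}, and
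condition \ref{surj} by Lemmas \ref{lem:extend} and \ref{lem:fibers}. It is therefore a
finite universal homeomorphism of schemes with trivial residue field extensions. This
class of morphisms is stable under base change, so it also contains the base change
$Z_R\to\Spec R$ of $\Phi$ along $m$. This proves \ref{main-a}.

The fiber over $m$ of the functor induced by $\Phi$ on groupoids of $R$-points is the
set of sections of $Z_R\to\Spec R$. If $R$ is seminormal, then this set is a singleton
for every $m$ (see \S\ref{pp:conv}), so the functor is an equivalence. This proves
\ref{main-b}.
\end{proof}

\end{document}
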